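\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\def\g{\mathfrak{g}}
\def\dd{\mathfrak{d}}
\def\nn{\mathfrak{n}}
\def\K{\mathcal{K}}
\def\Der{\operatorname{Der}}
\def\Span{\operatorname{span}}
\def\zz{\langle\!\langle z\rangle\!\rangle}

\begin{document}

\title{Growth of simple Lie algebras in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over any field of positive characteristic, we realize every increasing polynomially bounded function, and every increasing submultiplicative function which grows at least like $n\log^4 n$, as the growth function of a finitely generated simple Lie algebra. Over these fields, this determines the growth functions of simple Lie algebras of finite Gelfand--Kirillov dimension, and realizes every increasing submultiplicative function up to an additive error $n\log^4 n$.
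\end{abstract}

\maketitle

\section{Introduction}

Let $\g$ be a Lie algebra over a field $F$, generated by a finite dimensional subspace $V$. Its growth function is
$$\gamma_\g(n)=\dim_F V(n),$$
where $V(n)$ is spanned by the brackets of at most $n$ elements of $V$. Write $f\preceq g$ if $f(n)\leq Cg(Dn)$ for some constants $C,D$, and $f\sim g$ if $f\preceq g\preceq f$. The class of $\gamma_\g$ under $\sim$ does not depend on $V$. We ask which classes occur when $\g$ is simple.

Greenfeld \cite{GSimple} showed that an increasing submultiplicative function $f$ occurs provided that $f(n)\sim nf(n)$, a condition which forces $f$ to be superpolynomial. His Lie algebras come from simple associative algebras attached to minimal subshifts. More such associative algebras have since been found \cite{GMZ,GLMZ}. In particular, Greenfeld, Leemann, Moreira and Zelmanov \cite[Corollary~1.9]{GLMZ} obtain the growth $n^2f(n)$ for every non-decreasing submultiplicative $f$. By Bergman's gap theorem \cite[Theorem~2.5]{KL}, however, no associative algebra has growth strictly between linear and quadratic.

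Lie algebras have no such gap. Petrogradsky \cite{PClover,POsc} constructed nil restricted Lie algebras of quasi-linear and of oscillating growth. Recently Greenfeld \cite[Theorem~1.1]{GLie} proved that every increasing polynomially bounded function is equivalent to the growth function of a Lie algebra, and that this fails for some increasing subexponential functions. The Lie algebras in that theorem are semidirect products with a non-zero abelian ideal. Our aim is the following result on simple ones.

\begin{thm}\label{main}
Let $F$ be a field of characteristic $p>0$, and let $f:\mathbb{N}\to\mathbb{N}$ be non-decreasing with $f(n)\geq n$. Suppose that either
\begin{enumerate}
\item[(a)] $f$ is bounded by a polynomial, or
\item[(b)] $f$ is submultiplicative and $f(n)\succeq n\log^4 n$.
\end{enumerate}
Then there is a finitely generated simple Lie algebra $\g$ over $F$ with
$$\gamma_\g(n)\sim f(n).$$
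\end{thm}

No regularity of $f$ is assumed: it may stay constant for a long time and then jump. Part (a) is a complete answer in the polynomial range (Corollary \ref{cor:poly}). Part (b) replaces the condition $f(n)\sim nf(n)$ by a lower bound which exceeds the necessary one, $f(n)\succeq n$, by only four logarithms. As an application we obtain simple Lie algebras whose growth oscillates between $n\log^4n$ and any given subexponential function (Corollary \ref{cor:osc}).

The theorem falls short of realizing all increasing submultiplicative functions over all fields. It omits the functions which satisfy neither (a) nor (b), and it says nothing in characteristic zero.

The proof uses no simple associative algebras. It draws on three earlier ideas:
\begin{itemize}
\item Differentially simple commutative algebras yield simple Lie algebras of Witt type (Jordan \cite{Jordan}, Passman \cite{Passman}).
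\item Infinite sums of derivations, whose coefficients are top monomials of truncated polynomial algebras, generate Lie algebras of slow growth (Petrogradsky \cite{PFib,PClover}, Shestakov and Zelmanov \cite{SZ}).
\item Many elements can be stored in one sparse generator and recovered only by long words, as in the languages of Bell and Zelmanov \cite{BZ} and in wreath product embeddings \cite{AAJZ}.
\end{itemize}
All the facts we need about these constructions are proved below. Throughout, $\operatorname{char}F=p>0$, and $C$ denotes a constant which may depend on $p$ and $f$ and may change from line to line.

\section{Growth of Lie algebras of derivations}

Let $R\neq0$ be a commutative unital $F$-algebra, $X$ a finite subset of $R$, and $D$ a finite set of derivations of $R$. For $\xi_1,\dots,\xi_l\in D$ and $x\in X$, call $\xi_1\cdots\xi_l(x)$ a \emph{derived element} of weight $l+1$. Let $R(n)$ be spanned by $1$ and the products of derived elements of total weight at most $n$. We assume that $R=\bigcup_nR(n)$. Let $\dd\subseteq\Der R$ be the Lie algebra generated by $D$, and let $\dd(n)$ be spanned by the brackets of length at most $n$. Then
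$$R(i)R(j)\subseteq R(i+j),\qquad \xi(R(j))\subseteq R(i+j)\quad\text{for }\xi\in\dd(i).$$
Let $R(n)\dd(n)$ be the span of the derivations $u\xi$ with $u\in R(n)$ and $\xi\in\dd(n)$, and put
$$\Gamma(n)=\dim R(n)+\dim R(n)\dd(n).$$

The simplicity assertion below is of the kind proved in \cite{Jordan,Passman}. Two auxiliary variables give control of the growth and allow $p=2$.

\begin{prop}\label{witt}
If $0$ and $R$ are the only $D$-stable ideals of $R$, then there is a finitely generated simple Lie algebra $\g$ with $\gamma_\g\sim\Gamma$.
\end{prop}

\begin{proof}
Let $B=F[w_1,w_2]/(w_1^p,w_2^p)$, $\delta_i=\partial/\partial w_i$ and $W=B\delta_1\oplus B\delta_2$. The Lie algebra $W$ is perfect. Indeed, for $c=w_1^iw_2^j$ we have
$$[w_1\delta_1,c\delta_1]=(i-1)c\delta_1,\quad [w_2\delta_2,c\delta_1]=jc\delta_1,\quad [\delta_2,w_1w_2\delta_1]=w_1\delta_1,$$
and similarly for $c\delta_2$. Define
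$$\g=(B\otimes R\dd)\oplus(W\otimes R)\subseteq\Der(B\otimes R).$$

\emph{Simplicity.} Let $I\neq0$ be an ideal. Bracketing repeatedly with $\delta_1$ and $\delta_2$, we find a non-zero $\eta=\xi+u_1\delta_1+u_2\delta_2\in I$ with $\xi\in R\dd$ and $u_i\in R$. We have $[\eta,w_i\delta_2]=u_i\delta_2$. If $u_1=u_2=0$, then $[\eta,v\delta_2]=\xi(v)\delta_2$ for all $v\in R$. In either case $J=\{u\in R: u\delta_2\in I\}$ is non-zero. The formulas
$$[\xi',u\delta_2]=\xi'(u)\delta_2\quad(\xi'\in D),\qquad [u\delta_2,vw_2\delta_2]=uv\delta_2$$
show that $J$ is a $D$-stable ideal. Hence $\delta_2\in I$, and then $\delta_1,w_1\delta_1,w_2\delta_2\in I$.

The algebra $\g$ is spanned by the elements $c\zeta$, where $c\in B$ is a monomial and $\zeta$ lies in $R\dd$, $R\delta_1$ or $R\delta_2$. If $c\neq(w_1w_2)^{p-1}$, then $c\zeta\in[\delta_1,\g]+[\delta_2,\g]$. Otherwise $[w_i\delta_i,c\zeta]=-c\zeta$ for any $i$ such that $\zeta$ does not involve $\delta_i$. Thus $I=\g$.

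\emph{Growth.} Let $V=R(1)W+B\dd(1)$. The spaces
$$\g_n=R(n)W+\sum_{i+j\leq n}BR(i)\dd(j)$$
satisfy $[\g_i,\g_j]\subseteq\g_{i+j}$ and $V\subseteq\g_1$. Hence $\dim V(n)\leq 2p^2\Gamma(n)$.

Conversely, $B\dd(n)\subseteq V(n)$. For $u,v\in R$, $\xi\in D$ and $\alpha,\alpha'\in W$ we have $[\xi,u\alpha]=\xi(u)\alpha$ and $[u\alpha,v\alpha']=uv[\alpha,\alpha']$. As $W$ is perfect, induction gives $R(n)W\subseteq V(n)$. Finally, for $u\in R(n)$, $\xi\in\dd(n)$ and $c\in B$,
$$cu\xi=[uc\delta_1,w_1\xi]+\xi(u)w_1c\delta_1\in V(2n).$$
So $V$ generates $\g$, and $\dim V(2n)\geq\Gamma(n)$.
\end{proof}

\section{Combinatorics of divided powers}\label{sec:div}

For a vector space $U$, let $U\zz$ be the space of formal series $\sum_{M\geq0}z^{(M)}u_M$ with $u_M\in U$. The \emph{exponents} of a series are the $M$ with $u_M\neq0$, and the least of them is its \emph{order}. Set $z^{(M)}=0$ for $M<0$, and
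$$z^{(M)}z^{(M')}=\binom{M+M'}{M}z^{(M+M')},\qquad \partial z^{(M)}=z^{(M-1)}.$$
If $U$ is a commutative unital algebra, then so is $U\zz$, and $\partial$ is a derivation of it. By Lucas' theorem, $z^{(M)}z^{(M')}\neq0$ exactly when $M$ and $M'$ add without carries in base $p$. The product equals $z^{(M+M')}$ if their non-zero digits occupy different places. We record two consequences.
\begin{itemize}
\item A series $u$ with constant term $1$ satisfies $u^p=1$.
\item If $N$ is a power of $p$, then $\Lambda_N=\Span\{z^{(M)}:M<N\}$ is a $\partial$-stable algebra. A product of monomials $z^{(M_i)}$ vanishes if the least non-negative residues of the $M_i$ modulo $N$ have sum at least $N$.
\end{itemize}

Fix a power $\beta\geq4$ of $p$ and put $q=\beta^2$. The base $q$ digit of weight $q^l$ is called the digit at \emph{level} $l$. Let $j\geq1$ and $0\leq c\leq j$. For $0\leq e<\beta^c$, with base $\beta$ digits $e_0,\dots,e_{c-1}$, put
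$$M_{j,c}(e)=q^j-1-\sum_{i<c}e_iq^{j-c+i}.$$
An integer has \emph{type} $(j,c)$, and \emph{height} $j$, if it is congruent modulo $q^j$ to some $M_{j,c}(e)$. Its digits at levels below $j$ are then at least $q-\beta$, and those at levels below $j-c$ equal $q-1$. Note that $q^j-1=M_{j,c}(0)$ has type $(j,0)$.

\begin{lem}\label{packing}
\begin{enumerate}
\item Let $M_1,\dots,M_r$ have heights at least $l\geq1$. If $\prod_i\partial^{n_i}z^{(M_i)}\neq0$, then $r<\frac43(1+q^{-l}\sum_i n_i)$. In particular, a product of two such factors vanishes when $n_1,n_2\leq q^{l-2}$.
\item For $K\geq0$, the product $z^{(q^j-1)}\cdot\partial^{M_{j,c}(e)}z^{(M_{j,c}(e')+q^jK)}$ equals $z^{(q^j-1+q^jK)}$ if $e=e'$, and is zero otherwise.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The residue of $M_i$ modulo $q^l$ is at least $(q-\beta)q^{l-1}\geq\frac34q^l$. So the residue of $M_i-n_i$ is at least $\frac34q^l-n_i$, and these residues must have sum less than $q^l$.

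(2) Multiplication by $z^{(q^j-1)}$ kills every monomial whose exponent is not divisible by $q^j$.
\end{proof}

From now on $f$ is a non-decreasing real valued function with $f(n)\geq n$. Put
$$h_k=\log_qf(q^k),\qquad s_k=h_k-k\geq0,\qquad \bar s_k=\min\{s_k,k\}.$$
A type $(j,c)$ is \emph{admissible} if $4c\leq\bar s_l$ for some $l\in\{j,j+1,j+2\}$. A level $\kappa\geq1$ is \emph{good} if
$$\bar s_l\leq\bar s_\kappa+2(l-\kappa)\quad\text{for all }l\geq\kappa.$$
Since $\bar s_l-2l\to-\infty$, there are arbitrarily large good levels: maximize $\bar s_l-2l$ over $l\geq l_0$.

\begin{lem}\label{good}
Let $n=q^m$ and $T=q^\kappa$, where $\kappa\leq m+2$ is good. Suppose that every exponent of $v\in U\zz$ has an admissible type of height at least $m+2$. Then
$$\dim\sum_{l\leq n}\Lambda_T\,\partial^lv\leq Cn\,q^{s_{m+2}/8}.$$
\end{lem}

\begin{proof}
For each type $(j,c)$ which occurs,
$$c-(j-\kappa)\leq\tfrac14\bigl(\bar s_\kappa+2(j+2-\kappa)\bigr)-(j-\kappa)\leq\tfrac14\bigl(s_\kappa-(m+2-\kappa)\bigr)+1\leq\tfrac14s_{m+2}+1,$$
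where the last step uses $h_\kappa\leq h_{m+2}$. So all digits below level $\kappa$ of an exponent of $v$ equal $q-1$, except for at most the top $\frac14s_{m+2}+1$, which take at most $\beta$ values each. Hence the exponents have at most $\beta q^{s_{m+2}/8}$ residues $\mu$ modulo $T$.

Write $v=\sum_\mu z^{(\mu)}v_\mu$, where the exponents of $v_\mu$ are divisible by $T$. For $l\leq n$ we have $\partial^l(z^{(\mu)}v_\mu)\in\Lambda_T\,\partial^{iT}v_\mu$ for some $0\leq i\leq n/T+1$. Thus each $\mu$ contributes at most $n+2T\leq Cn$ dimensions.
\end{proof}

Finally, given $k_1\geq1$, let $k_{i+1}$ be the least $k$ with $h_k\geq h_{k_i}+1$, and put $\K=\{k_1,k_2,\dots\}$. Sums over $k$ will always range over $\K$. We have
\begin{equation}\label{geom}
\sum_{k\leq m}f(q^k)\leq2f(q^m).
\end{equation}
For $m\geq k_1$, the largest $k\in\K$ with $k\leq m$ satisfies $f(q^k)>f(q^m)/q$. Therefore, to prove $\Gamma\sim f$ it suffices to show that
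\begin{equation}\label{goal}
\Gamma(Cq^k)\geq f(q^k)/C\quad(k\in\K),\qquad \Gamma(q^m)\leq Cf(q^{m+4})\quad(m\gg1).
\end{equation}

\section{Simple Lie algebras of polynomial growth}

We prove Theorem \ref{main}(a) by constructing a differential subalgebra of $F\zz$. Each generator is a sum of blocks indexed by $k\in\K$. Block $k$ produces about $f(q^k)$ monomials at weight about $q^k$. Tags placed in the exponents make different blocks annihilate each other for as long as is needed.

\subsection*{The generators}
Choose an integer $A\geq1$ with $f(n)\leq n^{A+1}$ for $n\geq2$, so that $s_k\leq Ak$. Take
$$d=8A,\qquad \beta=p^{(d+1)(d+2)},\qquad k_1=1.$$
Arrange the base $p$ digits of a number less than $\beta$ in an array with rows $0,\dots,d+1$ and columns $0,\dots,d$. A cell is \emph{full} if it holds $p-1$, and \emph{empty} if it holds $0$. If $M$ has the digit $\beta x+y$ at level $l$, where $0\leq x,y<\beta$, we call the array of $x$ the \emph{array of $M$ at level $l$}. If the arrays of $M$ and $M'$ at some level share a full cell, then $z^{(M)}z^{(M')}=0$.

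For $0\leq i\leq d$, let $\rho_i$ (resp.\ $\chi_i$) be the number whose row $i$ (resp.\ column $i$) is full and whose other cells are empty. The digits $(\beta+1)\rho_i$ and $(\beta+1)\chi_i$ are the $i$-th \emph{row tag} and \emph{column tag}. Every row tag shares a full cell with every column tag. No row tag uses the last row, which is row $d+1$.

Choose good levels $\kappa_1<\kappa_2<\cdots$ with $\kappa_{b+1}\geq(A+1)\kappa_b+3$, and call the levels $\kappa_b-1$ \emph{reserved}. For $k\in\K$ put
$$r_k=\lfloor h_k\rfloor+2,\qquad c_k=\lfloor\bar s_k/4\rfloor,\qquad b(k)=\min\{b:\kappa_b\geq r_k+2\}.$$
Then $r_k$ is strictly increasing on $\K$, the type $(k,c_k)$ is admissible, and $[k,r_k)$ contains at most one reserved level. Let $\tau_{k,i}$ be the integer which has
\begin{itemize}
\item the $i$-th column tag at level $r_k$, and at the reserved level in $[k,r_k)$ if there is one;
\item the $i$-th row tag at the levels $r_k+1,\dots,\kappa_{b(k)}-1$;
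\item zero at all other levels.
\end{itemize}

The unreserved levels in $[k,r_k)$ comprise at least $2s_k$ places in base $\beta$. Also $dc_k\geq2A\bar s_k-d\geq2s_k-d$. So we can choose disjoint sets $I_{k,1},\dots,I_{k,d}$ of these places, each of size at most $c_k$, whose union has size at least $2s_k-d$. For $e<\beta^{c_k}$, let $\pi_{k,i}(e)$ be the integer obtained by writing the lowest $|I_{k,i}|$ base $\beta$ digits of $e$ in the places $I_{k,i}$, with zeros elsewhere. Define
$$u_{k,0}=z^{(q^k-1+\tau_{k,0})},\qquad u_{k,i}=\sum_{e<\beta^{c_k}}z^{(M_{k,c_k}(e)+\pi_{k,i}(e)+\tau_{k,i})}\quad(1\leq i\leq d),$$
and let $u_i=\sum_ku_{k,i}\in F\zz$.

Take $X=\{u_0,\dots,u_d\}$ and $D=\{\partial\}$, and let $R$ be the unital algebra generated by the derived elements. Every non-zero element of $R$ has a derivative with non-zero constant term, and that derivative is invertible in $R$. So Proposition \ref{witt} applies. Here $\dim R(n)\leq\Gamma(n)\leq2\dim R(n)$.

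We shall use the following observation. Let $M$ be an exponent of $u_{k,i}$. Suppose that either $\tau_{k,i}$ has a tag at level $l$ and $0\leq x\leq q^l$, or $1\leq l<k$ and $0\leq x\leq q^{l-1}$. Then
\begin{equation}\label{stable}
\text{$M-x$ and $M$ have the same array at level $l$ and the same higher digits.}
\end{equation}
Indeed, in both cases the residue of $M$ modulo $\beta q^l$ is at least $x$. Note also that all cells of $M$ at levels below $k$ are full.

\begin{lem}\label{polylower}
For $k\in\K$ we have $\dim R((d+1)q^k)\geq\beta^{-d}f(q^k)$.
\end{lem}

\begin{proof}
For $0\leq l<q^k$ and $e_1,\dots,e_d<\beta^{c_k}$, consider
$$\partial^l\Bigl(u_0\prod_{i=1}^d\partial^{M_{k,c_k}(e_i)}u_i\Bigr)\in R((d+1)q^k).$$
Project it onto the monomials whose exponent has the last row full at level $r_k$, and empty at all higher levels.

Expand the element into products of $d+1$ monomials, one from each $u_i$. Each monomial is differentiated at most $2q^k\leq q^{r_k}$ times, so \eqref{stable} applies to the tags at levels $\geq r_k$. In a non-zero product there are no carries, so the arrays add cell by cell. A factor from a block $k'>k$ has a full cell in the last row at level $r_{k'}>r_k$, and the product is discarded. A factor from a block $k'<k$ has an empty last row at level $r_k$, while a factor from block $k$ fills exactly one cell of that row. So the surviving products are exactly those with all $d+1$ factors from block $k$.

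By Lemma \ref{packing}(2), the projection is therefore the monomial with exponent
$$q^k-1-l+\sum_{i=1}^d\pi_{k,i}(e_i)+\sum_{i=0}^d\tau_{k,i}.$$
This exponent takes at least $q^k\beta^{2s_k-d}=\beta^{-d}f(q^k)$ values.
\end{proof}

\begin{lem}\label{polyupper}
For large $m$ we have $\dim R(q^m)\leq Cf(q^{m+2})$.
\end{lem}

\begin{proof}
Let $n=q^m$, let $a$ be maximal with $\kappa_a\leq m+2$, and put $T=q^{\kappa_a}$. By a \emph{factor} from block $k$ we mean an element $\partial^xu_{k,i}$ with $x\leq n$. Call $k$ \emph{old} if $b(k)\leq a$. Factors from old blocks lie in $\Lambda_T$.

We claim that factors from two blocks $k<k'$ have product zero if neither block is old and $r_{k'}\geq m$. If $b(k)=b(k')$, then at level $r_{k'}$ block $k$ has a row tag and block $k'$ has a column tag. If $b(k)<b(k')$, take $l=\kappa_{b(k)}-1$, so that $m+2\leq l\leq r_{k'}$. At level $l$, block $k$ has a row tag. Block $k'$ has a column tag there if $l\geq k'$, and a full array if $l<k'$. In every case the two arrays share a full cell, which survives differentiation by \eqref{stable}. This proves the claim.

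Moreover, two factors from blocks with indices at least $m+2$ have product zero by Lemma \ref{packing}(1). Hence, after removing the old factors, a non-zero product of factors has one of the following three forms.

(i) All its factors, if there are any, come from blocks with $r_k<m$. These blocks have $b(k)=a+1$, and so have row tags at all levels from $m$ to $\kappa_{a+1}-1$. By \eqref{stable}, $\partial^xu_{k,i}\in\Lambda_{q^{m+1}}v_i$, where $v_i$ is the monomial whose exponent consists of the $i$-th row tags at levels $m+1,\dots,\kappa_{a+1}-1$. The monomial $v_i$ does not depend on $k$, and $v_i^2=0$. With the old factors restored, all these products lie in $\Lambda_{q^{m+2}}\cdot F[v_0,\dots,v_d]$, of dimension at most $2^{d+1}q^{m+2}$.

(ii) All its factors come from one block $k\leq m+1$ with $r_k\geq m$. Applying \eqref{stable} at level $r_k$, we see in the same way that these products, with the old factors restored, span at most $2^{d+1}q^{r_k+2}\leq Cf(q^k)$ dimensions.

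(iii) It is a single factor from a block $k\geq m+2$. In expanding the elements of $R(n)$, we keep these blocks together as $u_i'=\sum_{k\geq m+2}u_{k,i}$. Their contribution then lies in $\sum_i\sum_{x\leq n}\Lambda_T\,\partial^xu_i'$. By Lemma \ref{good}, this has dimension at most $Cnq^{s_{m+2}/8}\leq Cf(q^{m+2})$.

Adding the three bounds and using \eqref{geom} proves the lemma.
\end{proof}

Lemmas \ref{polylower} and \ref{polyupper} give \eqref{goal}, which proves Theorem \ref{main}(a).

\section{Simple Lie algebras of general growth}\label{sec:general}

We now prove Theorem \ref{main}(b). A bounded number of factors per block no longer suffices. Each block will instead be a triangular matrix algebra, acting on its own variables, with entries in some $\Lambda_L$.

\subsection*{The parameters}
Take $\beta=p^2$, so that $q\geq16$. By Fekete's lemma, either $f$ is subexponential or $f\sim2^n$. In the second case replace $f$ by $\max\{n,2^{n/q^4}\}$. In both cases,
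\begin{equation}\label{profile}
h_{k+1}\leq qh_k\quad(k\geq1),\qquad h_k\leq q^{k-4}\quad\text{and}\quad h_k^4\leq Cq^{s_k}\quad(k\gg1).
\end{equation}
The last inequality follows from $f(n)\succeq n\log^4n$ when $h_k\leq2k$, and from $s_k\geq h_k/2$ otherwise. In particular $s_k\to\infty$. Choose $k_1\geq4$ so large that
$$h_k\leq q^{k-4},\qquad s_k\geq4,\qquad p(32qs_k)^2\leq q^{s_k/2}\qquad\text{for all }k\geq k_1.$$

For $k\in\K$, let $j_k$ be the largest $j\leq k$ with $jq^{k-j}\geq s_k$. Then $j_k\geq4$. Put
$$N_k=q^{j_k},\qquad c_k=\lfloor\min\{s_k,j_k\}/4\rfloor,\qquad d_k=32q^{k-j_k},\qquad \Sigma(m)=\sum_{k\leq m}d_k^2.$$
If $j_k<k$, maximality gives $s_k>k$ and $s_k>(j_k+1)q^{k-j_k-1}$. By \eqref{profile}, it follows that
\begin{equation}\label{fast}
h_l>(j_k+1)q^{l-j_k-1}\qquad\text{whenever }j_k<l\leq k.
\end{equation}

\begin{lem}\label{param}
\begin{enumerate}
\item The type $(j_k,c_k)$ is admissible.
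\item We have $d_k\leq32qs_k$ and $N_k\beta^{c_kd_k}\geq f(q^k)$.
\item We have $\Sigma(m)^2=o(q^{s_m})$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $j_k\geq k-1$, then $4c_k\leq\bar s_k$. Otherwise take $l=j_k+2$. By \eqref{fast} we have $h_l>2l$, so $\bar s_l=l\geq4c_k$.

(2) The first bound is clear if $j_k=k$, and follows from the maximality of $j_k$ otherwise. Next, $c_kd_k\geq4\min\{s_k,j_k\}q^{k-j_k}\geq4s_k$. Hence $N_k\beta^{c_kd_k}\geq q^{j_k+2s_k}\geq q^{h_k}$, since $j_k=k$ or $s_k>k$.

(3) We always have $\Sigma(m)\leq Cmh_m^2$, which suffices in the exponential case. If $f$ is subexponential, then $j_k\to\infty$. Fix $J$. The indices $k\leq m$ with $j_k=k$ or $j_k<J$ contribute $O(m)$ to $\Sigma(m)$. Every other index is determined by $j_k$ and $u=k-j_k\geq1$, and these satisfy $J\leq j_k<h_mq^{1-u}$. So the other indices contribute at most
$$C\sum_{u:\ q^{u-1}\leq h_m/J}q^{2u}\cdot h_mq^{1-u}\leq Ch_m^2/J.$$
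Since $J$ is arbitrary and $m\leq h_m$, we get $\Sigma(m)=o(h_m^2)$. Now use \eqref{profile}.
\end{proof}

\subsection*{The generators}
For each $k\in\K$, take a \emph{block} of variables $t_{k,1},\dots,t_{k,3d_k}$. List all the variables in lexicographic order as $t_1,t_2,\dots$, and let $k(b)$ be the block of $t_b$. Put
$$P=F[t_1,t_2,\dots]/(t_1^p,t_2^p,\dots).$$
Using Lemma \ref{param}(3), choose good levels $\kappa_1<\kappa_2<\cdots$ so large that, with $T_b=q^{\kappa_b}$:
\begin{enumerate}
\item[(L1)] $T_b>f(q^{k(b)})$, and in particular $\kappa_b>k(b)$;
\item[(L2)] $T_{b+1}\geq T_b^2\,6^{T_b}$ and $f(T_{b+1})\geq2pf(T_b)$;
\item[(L3)] $p^{b+1}\leq q^{s_m/4}$ and $p^{b+1}\Sigma(m)^2\leq q^{s_m}$ for all $m\geq\kappa_b$.
\end{enumerate}
Let $a(k)=\#\{b:\kappa_b\leq k\}$, and let $L_k$ be the largest power of $p$ with
$$p^{a(k)}d_k^2L_k\leq f(q^k).$$
By (L3), Lemma \ref{param}(2) and the choice of $k_1$, we have $N_k\leq L_k\leq N_k\beta^{c_kd_k}$. If $m\geq\kappa_a$, then grouping the indices $k$ by the value of $a(k)$ and using \eqref{geom} and (L2) gives
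\begin{equation}\label{calib}
p^a\sum_{k\leq m}d_k^2L_k\leq2f(q^m)+\sum_{i=1}^a2p^if(T_{a-i+1})\leq(2+4p)f(q^m).
\end{equation}

Within block $k$, write $N,c,d$ for $N_k,c_k,d_k$, and put $M(e)=M_{j_k,c_k}(e)$. For $i<i'$ let $E_{i,i'}=t_{k,i}\,\partial/\partial t_{k,i'}$. These derivations bracket like matrix units. Define
\begin{align*}
y_{k,1}&=z^{(N-1)}E_{d,d+1},\qquad y_{k,2}=z^{(N-1)}\sum_{i=1}^{d-1}E_{i,i+1},\\
y_{k,3}&=\sum_{e<\beta^c}\ \sum_{l=1}^{2d-1}z^{(M(e)+eN\beta^{c(l-1)})}E_{d+l,d+l+1},
\end{align*}
where the terms with $eN\beta^{c(l-1)}\geq L_k$ are omitted. All exponents here are less than $L_k$ and have type $(j_k,c_k)$. Put
$$y_i=\sum_ky_{k,i}\quad(i=1,2,3),\qquad y_4=\sum_bz^{(T_b-1)}\frac{\partial}{\partial t_b},\qquad x=\sum_bz^{(T_b-1)}t_b.$$
The $y_i$ lie in $(\Der P)\zz$. The elements $\eta$ of this space act on $P\zz$ by derivations, and $[\partial,\eta]$ is the termwise derivative $\partial\eta$. Take $X=\{x\}$ and $D=\{\partial,y_1,y_2,y_3,y_4\}$, and let $R\subseteq P\zz$ be the unital algebra generated by the derived elements.

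The element $\partial^{T_b-1}y_4$ has constant term $\partial/\partial t_b$. Applying a power of $\partial$ and then these derivations, we can turn any non-zero element of $R$ into one whose constant term is a non-zero scalar. Such an element is invertible in $R$. So Proposition \ref{witt} applies, and it remains to verify \eqref{goal}.

We compute in $F\partial\oplus(\Der P)\zz$, and restrict to $R$ when bounding dimensions from below. The \emph{$k$-component} of a derivation consists of its terms in $\partial/\partial t_{k,1},\dots,\partial/\partial t_{k,3d_k}$. Different blocks commute, so brackets of the $\partial^ly_i$ can be computed in each component separately.

\begin{lem}\label{genlower}
For $k\in\K$ we have $\Gamma(Cq^k)\geq f(q^k)/p$.
\end{lem}

\begin{proof}
Start with $y_{k,1}$. For $2\leq i\leq d<i'$, bracketing with $\partial^{N-1}y_{k,2}$ replaces $E_{i,i'}$ by $E_{i-1,i'}$. For $i\leq d$, $1\leq l\leq2d-1$ and $K<\beta^{c(l-1)}$, Lemma \ref{packing}(2) gives
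$$\bigl[z^{(N-1+NK)}E_{i,d+l},\ \partial^{M(e)}y_{k,3}\bigr]=z^{(N-1+NK')}E_{i,d+l+1},\qquad K'=K+e\beta^{c(l-1)},$$
provided that $NK'<L_k$. Since $L_k/N\leq\beta^{cd}$, we reach any prescribed $K<L_k/N$ in $d$ steps, and we may then continue with $e=0$. Finally we apply $\partial$ fewer than $N$ times. Each step adds at most $N$ to the length, and $3dN=96q^k$. Hence $\dd(96q^k)$ contains elements of $(\Der P)\zz$ whose $k$-components are
$$z^{(M)}E_{i,i'}\qquad(M<L_k,\quad 1\leq i\leq d,\quad 2d<i'\leq3d).$$

The element $\tilde t_b=\partial^{T_b-1}x\in R(T_b)$ equals $t_b$ plus a series of order at least $T_b$. Multiply the above derivations by the monomials in $\tilde t_1,\dots,\tilde t_{a(k)}$ with all exponents less than $p$. These monomials lie in $R(2pq^k)$. We obtain $p^{a(k)}d_k^2L_k>f(q^k)/p$ derivations.

The lowest order terms of their $k$-components are the elements $t^\alpha z^{(M)}E_{i,i'}$, where $t^\alpha$ is a monomial in $t_1,\dots,t_{a(k)}$. By (L1), these variables belong to blocks before $k$. So the $k$-components are linearly independent modulo series of order at least $L_k$. If $k(b)=k$, then $T_b>L_k$, so the $k$-component of a derivation in $(\Der P)\zz$ is determined modulo such series by its values on the elements $\tilde t_b\in R$. Thus our derivations remain independent on $R$.
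\end{proof}

\begin{lem}\label{genupper}
For large $m$ we have $\Gamma(q^m)\leq Cf(q^{m+4})$.
\end{lem}

\begin{proof}
Let $n=q^m$, let $a$ be maximal with $\kappa_a\leq m+2$, and put
$$T=T_a\leq q^2n,\qquad \Sigma=\Sigma(m+4),\qquad G=q^{s_{m+4}},\qquad f_*=f(q^{m+4})=q^4nG.$$
Let $Q$ be the unital algebra generated by $t_1,\dots,t_{a+1}$, of dimension $p^{a+1}$. By (L3),
\begin{equation}\label{slack}
p^{a+1}\leq G^{1/4},\qquad p^{a+1}\Sigma^2\leq G,\qquad p^{a+1}\Sigma\leq G^{5/8}.
\end{equation}
Call block $k$ \emph{early} if $k\leq m+4$, and \emph{late} otherwise. Let
$$\Theta_b=\Span\{\partial^lz^{(T_b-1)}:0\leq l\leq n\}.$$
This is an ideal of $\Lambda_{T_b}$. By Lemma \ref{packing}(1), $\Theta_b\Theta_{b'}=0$ for $b,b'>a$.

\smallskip
\emph{Step 1: the late blocks.} By the Leibniz rule, $\dd(n)$ is spanned by $\partial$ and the left-normed brackets $[\partial^{n_1}y_{i_1},\dots,\partial^{n_r}y_{i_r}]$. Similarly, the derived elements of weight at most $n$ are combinations of the elements $(\partial^{n_1}y_{i_1})\cdots(\partial^{n_{r-1}}y_{i_{r-1}})(\partial^{n_r}x)$. In both cases $\sum(n_i+1)\leq n$, so there are at most $4^r\binom nr$ expressions with $r$ factors.

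Consider the parts of these expressions which come from the late blocks. Let $Z$ be the span of the late parts of the brackets. Put $j=\min\{j_k:k\text{ late}\}$. The late terms of $y_4$ and $x$ have heights greater than $m+4$, by (L1).

\emph{Case I: $j\geq m+2$.} By Lemma \ref{packing}(1), the late parts vanish unless $r=1$, and $\Theta_bZ=0$ for $b>a$. By Lemmas \ref{good} and \ref{param}(1), and since $s_{m+2}\leq s_{m+4}+2$,
\begin{equation}\label{dormant}
\dim\Lambda_TZ\leq CnG^{1/8}.
\end{equation}

\emph{Case II: $j\leq m+1$.} Put $N=q^j\leq qn$. By Lemma \ref{packing}(1), the late parts vanish unless $r\leq r_0:=2qn/N$. As $N\geq q^4$, the number of remaining expressions of each kind is at most
$$\sum_{r\leq r_0}4^r\binom nr\leq(4N)^{r_0}(1+1/N)^n\leq N^{2r_0}=:\Omega.$$
Here $\log_q\Omega=4jq^{m+1-j}\geq m$. On the other hand, \eqref{fast} for a late block with $j_k=j$ gives $h_{m+4}>jq^{m+3-j}$. Since $q\geq16$, we conclude that
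\begin{equation}\label{active}
\dim Z\leq\Omega,\qquad n\leq\Omega\leq f_*^{1/64}.
\end{equation}

\smallskip
\emph{Step 2: the functions.} The $y_i$ send $t_b$ to a combination of $1$ and earlier variables of the same block, with coefficients in $\Lambda_{T_b}$. So a word of length less than $n$ in $D$ sends $z^{(T_b-1)}t_b$ into
\begin{equation}\label{orbit}
\Theta_b\cdot\Span\bigl(\{1\}\cup\{t_{b'}:b'\leq b,\ k(b')=k(b)\}\bigr).
\end{equation}
Such a word therefore sends $\sum_{b\geq a+2}z^{(T_b-1)}t_b$ to a series $\sum_{l\leq n}z^{(T_{a+2}-1-l)}x_l$, where the exponents of each $x_l$ are divisible by $T_{a+2}$. Let $Y$ be the span of all these $x_l$, over all such words. Using $\Theta_b\Theta_{b'}=0$ and $\Lambda_T\Theta_b=\Theta_b$ for $b,b'>a$, we obtain
\begin{equation}\label{functions}
R(n)\subseteq Q\Lambda_T+Q\Theta_{a+1}+Q\Theta_{a+2}Y.
\end{equation}

There are at most $6^n$ words, so $\dim Y\leq(n+1)6^n$. Since $n<T_{a+1}$, condition (L2) gives
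\begin{equation}\label{crude}
n\dim Y\leq T_{a+2}.
\end{equation}
We also need a finer bound. By \eqref{orbit}, an early block $k$ contributes at most $3d_k(3d_k+1)\leq12d_k^2$ to $\dim Y$. Step 1 applies equally to the late part of $\sum_{b\geq a+2}z^{(T_b-1)}t_b$. In Case I it leaves only the derivatives of that series, which contribute one dimension to $Y$. In Case II it leaves at most $\Omega$ series, which contribute at most $(n+1)\Omega$. Thus
\begin{equation}\label{fine}
\dim Y\leq C\Sigma\ \text{ in Case I},\qquad \dim Y\leq C(\Sigma+\Omega^2)\ \text{ in Case II}.
\end{equation}

\smallskip
\emph{Step 3: the early blocks.} Let $\mathfrak{t}_k$ be spanned by the $\partial/\partial t_{k,i}$, and let $\nn_k$ be spanned by $\mathfrak{t}_k$ and the $E_{i,i'}$ of block $k$. Then $\dim\nn_k\leq9d_k^2$, and $\mathfrak{t}_k$ is an abelian ideal of $\nn_k$. The $k$-component of a bracket which does not involve $y_4$ lies in $\Lambda_{L_k}\nn_k$. That of a bracket which involves $y_4$ lies in $\sum_{k(b)=k}\Theta_b\mathfrak{t}_k$, by (L1). Hence $\dd(n)\subseteq\mathcal{A}+\mathcal{B}+Z$, where
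$$\mathcal{A}=F\partial+\sum_{k\leq m+4}\Lambda_{\max\{L_k,T\}}\,\nn_k,\qquad \mathcal{B}=\sum_{b>a,\ k(b)\leq m+4}\Theta_b\,\mathfrak{t}_{k(b)}.$$

By \eqref{functions}, $R(n)\mathcal{B}\subseteq Q\mathcal{B}$, which has dimension at most $Cp^an\Sigma$. For $b>a$,
$$\dim\Theta_b\Lambda_{\max\{L_k,T\}}\leq(n+1)(1+L_k/T_b).$$
Combining this with \eqref{functions}, \eqref{crude} and $T\leq q^2n<T_{a+1}$, we get
\begin{align*}
\dim R(n)&\leq Cp^an(1+\dim Y),\\
\dim R(n)(\mathcal{A}+\mathcal{B})&\leq Cp^a\sum_{k\leq m+4}d_k^2L_k+Cp^an\Sigma(1+\dim Y).
\end{align*}
By \eqref{calib}, it follows that
$$\Gamma(n)\leq Cf_*+Cp^an\Sigma(1+\dim Y)+\dim R(n)Z.$$

In Case I, the middle term is at most $Cp^an\Sigma^2\leq CnG$, by \eqref{fine} and \eqref{slack}. Also $R(n)Z\subseteq Q\Lambda_TZ$, which has dimension at most $CnG^{3/8}$ by \eqref{dormant}.

In Case II, \eqref{slack}, \eqref{active} and \eqref{fine} bound the middle term by $C(nG+f_*^{5/8}\Omega^3)$. They also give
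$$\dim R(n)Z\leq\Omega\dim R(n)\leq Cf_*^{5/8}\Omega^4.$$
Since $nG\leq f_*$ and $\Omega^4\leq f_*^{1/16}$, in both cases $\Gamma(n)\leq Cf_*$.
\end{proof}

Lemmas \ref{genlower} and \ref{genupper} give \eqref{goal}. This completes the proof of Theorem \ref{main}.

\section{Remarks and applications}

In the following corollaries, the base field is an arbitrary field of positive characteristic. The first shows that, in the polynomial range, simplicity places no restriction on the growth of an infinite dimensional Lie algebra.

\begin{cor}\label{cor:poly}
Up to equivalence, the growth functions of infinite dimensional finitely generated simple Lie algebras of finite Gelfand--Kirillov dimension are exactly the strictly increasing polynomially bounded functions $\mathbb{N}\to\mathbb{N}$.
\end{cor}

\begin{proof}
If $V(n)=V(n+1)$, then $V(n)$ is the whole algebra. So the growth function of an infinite dimensional Lie algebra is strictly increasing. It is polynomially bounded exactly when the Gelfand--Kirillov dimension is finite. The converse is Theorem \ref{main}(a).
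\end{proof}

Beyond the polynomial range, the error is at most additive.

\begin{cor}\label{cor:add}
For every non-decreasing submultiplicative $f:\mathbb{N}\to\mathbb{N}$, there is a finitely generated simple Lie algebra $\g$ with $\gamma_\g(n)\sim f(n)+n\log^4n$.
\end{cor}

\begin{proof}
The function $f_0(n)=32n\lceil\log_2(n+1)\rceil^4$ is increasing and submultiplicative. Hence $\max\{f,f_0\}$ satisfies the hypotheses of Theorem \ref{main}(b).
\end{proof}

The next corollary gives, for simple Lie algebras, oscillation of the kind found in \cite{POsc} for nil restricted Lie algebras.

\begin{cor}\label{cor:osc}
Let $g:\mathbb{N}\to\mathbb{N}$ be non-decreasing and subexponential. There are a finitely generated simple Lie algebra $\g$ and a constant $C$ such that $\gamma_\g(n)\leq Cn\log^4n$ for infinitely many $n$, and $\gamma_\g(n)\geq g(n)$ for infinitely many $n$.
\end{cor}

\begin{proof}
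Put $n_1=1$. Given $n_1,\dots,n_i$, let $\lambda_i=\min_{l\leq i}(2n_l)^{1/n_l}>1$. Choose $m_i\geq i$ with $\lambda_i^{m_i}\geq i\,g(im_i)$, and then an integer $n_{i+1}>\max\{n_i,\lambda_i^{m_i}\}$. Let $f(n)$ be the least product $(2n_{l_1})\cdots(2n_{l_r})$ subject to $n_{l_1}+\dots+n_{l_r}\geq n$. Then $f$ is non-decreasing and submultiplicative, $f(n_i)\leq2n_i$, and $f(m_i)\geq\lambda_i^{m_i}\geq i\,g(im_i)$. Now apply Corollary \ref{cor:add}.
\end{proof}

Two questions remain. First, we do not know whether the factor $\log^4n$ can be removed from Theorem \ref{main}(b). It enters through the term $n\Sigma^2$ in the proof of Lemma \ref{genupper}. The only increasing submultiplicative functions left undecided in positive characteristic are those which exceed every polynomial somewhere and also satisfy $\liminf f(n)/(n\log^4n)=0$.

Second, our constructions depend on carries in base $p$, and we do not know whether a simple Lie algebra of characteristic zero can have growth strictly between linear and quadratic. In that characteristic, Mathieu \cite{Mathieu} asks whether every simple Lie algebra of linear growth consists of the vector fields on a smooth affine curve, and proves this under additional hypotheses on a filtration.

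\end{document}
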